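# Hereditarily normaloid and absolute-(p,r)-paranormal roots of quasinormal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a bounded operator $T$ is quasinormal if and only if some power of $T$ is quasinormal and the restriction of $T$ to each invariant subspace has norm equal to its spectral radius. The same characterization holds for spherical quasinormality of tuples, commuting or not. We also prove that absolute-$(p,r)$-paranormal roots of quasinormal operators are quasinormal, and we determine exactly when a closed unbounded paranormal root is quasinormal.

## 1. Introduction

Hilbert spaces are complex, subspaces are closed, and operators are bounded unless stated otherwise. We write $\rho(T)$ for the spectral radius. An operator $T$ on $H$ is

- *quasinormal* if it commutes with $T^*T$;
- *normaloid* if $\|T\|=\rho(T)$;
- *hereditarily normaloid* if its restriction to every invariant subspace is normaloid;
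- *$k$-paranormal* if $\|Tx\|^{k+1}\le\|T^{k+1}x\|$ for all unit vectors $x$, and *paranormal* if this holds with $k=1$;
- *absolute-$(p,r)$-paranormal*, where $p,r>0$, if $\||T|^p|T^*|^rx\|^r\ge\||T^*|^rx\|^{p+r}$ for all unit vectors $x$.

The standard chain
$$\text{quasinormal}\subset\text{subnormal}\subset\text{hyponormal}\subset\text{class A}\subset\text{paranormal}$$
continues in two ways inside the normaloid operators [8, 16]:
$$\text{paranormal}\subset k\text{-paranormal}\subset\text{hereditarily normaloid},$$
$$\text{paranormal}\subset\text{absolute-}(p,r)\text{-paranormal}\qquad(p,r\ge1).$$

### Previous results

Curto, Lee and Yoon [4] proved that a left invertible subnormal operator with a quasinormal square is quasinormal. Pietrzycki and Stochel removed left invertibility and allowed any power [9]. They then treated class A operators and unbounded subnormal operators [10]. The strongest result along this chain is due to Zhou and Yang [17], who answered a question from [14]:

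> If $T$ is paranormal and $T^n$ is quasinormal, then $T$ is quasinormal.

Conditionally positive definite roots, a different direction, are treated in [6].

Beyond paranormality, the two continuations of the chain have been treated under the stronger hypothesis that $T^n$ is *normal*. Extending theorems of Stampfli [11] and Ando [1], Stanković and Kubrusly showed that $k$-paranormal and absolute-$(p,r)$-paranormal roots of normal operators are normal [14, 15]. Duggal, Kubrusly and Stanković showed that it suffices for every direct summand of $T$ to be normaloid [5, Theorem 6.1]. When $T^n$ is normal, its spectral projections commute with $T$ by Fuglede's theorem. This tool is unavailable when $T^n$ is only quasinormal.

In several variables, Stanković proved that a *subnormal* commuting tuple with a spherically quasinormal power is spherically quasinormal [13, Theorem 2.8]; see also [12]. Unbounded hyponormal roots are the subject of a preprint of Aouichaoui [2]. I know that preprint only through its citation in [3], and I claim no novelty for the unbounded hyponormal case.

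### New results

Let $T=(T_1,\dots,T_d)$ be a tuple of operators on $H$, not necessarily commuting. For a word $w=i_1\cdots i_k$ put $T_w=T_{i_1}\cdots T_{i_k}$, and let $T^k=(T_w)_{|w|=k}$. We regard tuples as column operators. Thus, with $\Phi(X)=\sum_iT_i^*XT_i$,
$$\|T^kx\|^2=\sum_{|w|=k}\|T_wx\|^2=\langle\Phi^k(I)x,x\rangle .$$
Put $\rho(T)=\lim_k\|T^k\|^{1/k}$. Normaloid and hereditarily normaloid tuples are defined as above, using common invariant subspaces. The tuple is *spherically quasinormal* if each $T_i$ commutes with $\Phi(I)$. For $d=1$ this is quasinormality.

**Theorem A.** *Let $T$ be a tuple and $n\ge1$. Then $T$ is spherically quasinormal if and only if $T^n$ is spherically quasinormal and $T$ is hereditarily normaloid. In particular, a hereditarily normaloid operator with a quasinormal power is quasinormal.*

**Theorem B.** *If an operator $T$ is absolute-$(p,r)$-paranormal for some $p,r>0$, and $T^n$ is quasinormal for some $n\ge1$, then $T$ is quasinormal.*

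Each of these theorems contains the theorem of Zhou and Yang, and neither class of roots contains the other (Example 3). In Theorem A, invariant subspaces cannot be replaced by reducing subspaces, so the direct analogue of [5, Theorem 6.1] is false (Example 1). Nor can the norm be replaced by the numerical radius (Example 2).

A closed densely defined operator $T$ is *quasinormal* if $E(\Delta)T\subset TE(\Delta)$ for all spectral projections $E(\Delta)$ of $|T|$; see [7]. It is *paranormal* if $\|Tx\|^2\le\|T^2x\|\|x\|$ on $\mathcal D(T^2)$. Powers have their natural domains, and $\mathcal D^\infty(T)=\bigcap_k\mathcal D(T^k)$.

**Theorem C.** *Let $T$ be closed and densely defined, and let $T^n$ be quasinormal. Assume that*
$$\|Tx\|\le\limsup_k\|T^kx\|^{1/k}\qquad\text{for all unit vectors }x\in\mathcal D^\infty(T),\tag{1}$$
*as is the case when $T$ is paranormal. Then the closure of $T|_{\mathcal D(T^n)}$ is quasinormal, and the following are equivalent:*

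*(i) $T$ is quasinormal;*

*(ii) $\mathcal D(T^n)\subset\mathcal D(T^*)$;*

*(iii) $\mathcal D(T^n)$ is a core for $T$.*

Condition (ii) is automatic for hyponormal operators. It can fail for paranormal ones (Example 4), so the theorem of Zhou and Yang does not extend verbatim to closed operators.

## 2. The spectral subspaces of a quasinormal power

For a positive operator $P$ with spectral measure $E$, write $E_t=E([0,t])$ and $H_t=E_tH$. The following lemma takes the place of Fuglede's theorem.

**Lemma 1.** *Let $P\ge0$ and $K$ be operators on $H$, and let $C>0$. If*
$$\|Kx\|^2\le C\langle(t-P)x,x\rangle\qquad\text{for all }t\ge0\text{ and }x\in H_t,$$
*then $K=0$.*

*Proof.* Fix a unit vector $y$, and put $v=K^*y$ and $\mu=\langle E(\cdot)v,v\rangle$. For $t\ge0$ and $\varepsilon>0$ let
$$g(u)=\frac{\mathbf 1_{[0,t]}(u)}{t-u+\varepsilon},\qquad x=g(P)v\in H_t .$$
Since $\langle Kx,y\rangle=\int g\,d\mu$, we have
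$$\Big(\int g\,d\mu\Big)^2\le\|Kx\|^2\le C\int(t-u)g(u)^2\,d\mu(u)\le C\int g\,d\mu .$$
Hence $\int_{[0,t]}(t-u+\varepsilon)^{-1}d\mu(u)\le C$ for every $t\ge 0$. Integrate this over $0\le t\le\|P\|+1$. As $\mu$ is supported in $[0,\|P\|]$, Tonelli's theorem gives
$$\|v\|^2\log(1/\varepsilon)\le C(\|P\|+1).$$
Letting $\varepsilon\to0$ gives $v=0$. Thus $K^*=0$. ∎

In Lemma 2 and Proposition 3, $T$ is a tuple with $T^n$ spherically quasinormal, and
$$P=\Phi^n(I)^{1/n}.$$
Every $T_w$ with $|w|=n$ commutes with $P$. Consequently $\Phi^{nk}(I)=P^{nk}$ for all $k$.

**Lemma 2.** *Each $H_t$ is invariant under $T$, and $\rho(T|_{H_t})^2\le t$.*

*Proof.* For $x\in H_t$ and $t'>t$,
$$(t')^{nk}\|(I-E_{t'})T_ix\|^2\le\langle P^{nk}T_ix,T_ix\rangle\le\|T^{nk+1}x\|^2\le\|T\|^2t^{nk}\|x\|^2 .$$
Let $k\to\infty$ and then $t'\downarrow t$ to get $T_ix\in H_t$. The second assertion follows from $\|T^{nk}|_{H_t}\|^2\le t^{nk}$. ∎

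**Proposition 3.** *Let $a\ge0$, and suppose that $\|T|_{H_t}\|^2\le t$ for all $t>a$. Then $H_a$ reduces $T$, and $T|_{H_a^\perp}$ is spherically quasinormal.*

*Proof.* Fix $c\ge a$ and put $F=I-E_c$. Let $t>c$, $x\in H_t$ and $y=Fx$.

Words of length $n$ commute with $F$, and Lemma 2 gives $FT_v=FT_vF$ for every word $v$. So for $|v|=n-1$,
$$T_vT_iy=FT_vT_iy=FT_v(FT_iy).$$
The vectors $FT_iy$ lie in $H_t$. Summing squared norms over $v$ and $i$ gives
$$\langle P^ny,y\rangle\le t^{n-1}\sum_i\|FT_iy\|^2.\tag{2}$$
Also $\|Ty\|^2\le t\|y\|^2$, and $t-t^{1-n}u^n\le n(t-u)$ for $0\le u\le t$. Therefore
$$\begin{aligned}
\sum_i\|E_cT_iFx\|^2&=\|Ty\|^2-\sum_i\|FT_iy\|^2\\
&\le\langle(t-t^{1-n}P^n)y,y\rangle\\
&\le n\langle(t-P)y,y\rangle\le n\langle(t-P)x,x\rangle .
\end{aligned}$$
The resulting inequality also holds for $t\le c$ and $x\in H_t$, because then $Fx=0$. Lemma 1 gives $E_cT_iF=0$. Thus $H_c$ reduces $T$ for every $c\ge a$.

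For $a\le c<t$, the subspace $E((c,t])H$ now reduces $T$ and $P$. By (2) and the hypothesis, both $\Phi(I)$ and $P$ lie between $t-n(t-c)$ and $t$ on this subspace. Their difference therefore has norm at most $n(t-c)$ there. Partitioning $(a,\infty)$ into arbitrarily short intervals shows that $\Phi(I)=P$ on $H_a^\perp$. On $H_a^\perp$ each $T_i$ commutes with the spectral projections of $P$, and hence with $\Phi(I)$. ∎

**Proof of Theorem A.** Suppose that $T$ is hereditarily normaloid and $T^n$ is spherically quasinormal. Lemma 2 gives $\|T|_{H_t}\|^2\le t$ for all $t\ge0$. In particular $T|_{H_0}=0$. Proposition 3 with $a=0$ shows that $T$ is spherically quasinormal.

Conversely, let $T$ be spherically quasinormal. Then $\Phi^k(I)=\Phi(I)^k$ for all $k$, so $T^n$ is spherically quasinormal. Jensen's inequality gives $\|Tx\|^k\le\|T^kx\|$ for unit vectors $x$. Taking suprema over the unit sphere of an invariant subspace shows that $T$ is hereditarily normaloid. ∎

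The proof of sufficiency uses the normaloid property only on the chain of subspaces $H_t$.

## 3. Proof of Theorem B

Let $T=U|T|$ be the polar decomposition of a single operator. Say that $T$ has property $(\mathrm P_s)$ if $U|T|^s$ is paranormal. This property passes to positive multiples and to direct summands. The following reduction is due to Yamazaki and Yanagida [16]; we include the proof.

**Lemma 4.** *An absolute-$(p,r)$-paranormal operator has $(\mathrm P_s)$ for every $s\ge\max(p,r)$.*

*Proof.* Apply the homogeneous form of the defining inequality to $Uz$. Since $|T^*|^rU=U|T|^r$ and $\|Uz\|\le\|z\|$, we get
$$\||T|^pU|T|^rz\|^r\,\|z\|^p\ge\||T|^rz\|^{p+r}.$$
Put $S=U|T|^s$, $z=|T|^{s-r}x$ and $u=Sx$. If $u\neq0$, then
$$\Big(\frac{\|Su\|}{\|u\|}\Big)^{1/s}\ge\Big(\frac{\||T|^pu\|}{\|u\|}\Big)^{1/p}\ge\Big(\frac{\|u\|}{\|z\|}\Big)^{1/r}\ge\Big(\frac{\|u\|}{\|x\|}\Big)^{1/s}.$$
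The middle inequality is the preceding display. The outer two are Hölder's inequality for the spectral measure of $|T|$. Hence $\|Sx\|^2\le\|S^2x\|\|x\|$. ∎

Restrictions of such operators need not be normaloid. The next lemma gives a substitute for invariant subspaces whose orthogonal complement lies near the top of the spectrum of $|T^n|$.

**Lemma 5.** *For all integers $s,n\ge2$ there is $\delta\in(0,1)$ with the following property. Let $W$ have $(\mathrm P_s)$, and let $M$ be invariant under $W$ and $W^{*n}W^n$. Suppose that*
$$\|W|_M\|=1,\qquad\|W\|^2\le1+\delta,\qquad\|W^ny\|^2\ge(1-\delta)\|y\|^2\quad(y\perp M).$$
*Then $\|W^n|_M\|=1$.*

*Proof.* All constants below, including those implicit in $\lesssim$, depend only on $s$ and $n$. We impose finitely many smallness conditions on $\delta$ in terms of them.

Let $Q$ be the orthogonal projection onto $M$, and put
$$F=I-Q,\qquad A=W^*W,\qquad G=I-A,\qquad\Gamma=I-A^s,\qquad D=G-W^*GW .$$
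Then $0\le A\le2$ and $-\delta\le G\le1$. For $x\in M$ define
$$q(x)=\langle Gx,x\rangle=\|x\|^2-\|Wx\|^2\ge0,\qquad b(x)=\|FGx\|^2,\qquad e(x)=q(x)+b(x).$$
Since $0\le QGQ\le I$,
$$\|QGx\|^2\le q(x),\qquad\|Gx\|^2\le e(x)\qquad(x\in M).\tag{3}$$
Our aim is to show that $q(W^jx)\lesssim q(x)$ for $j<n$.

*Step 1: consequences of $(\mathrm P_s)$.* The operator $S=WA^{(s-1)/2}$ is paranormal, and $S^*S=A^s$. For every $x\in H$ we have $2\|Sx\|^2\le\|x\|^2+\|S^2x\|^2$, that is,
$$\langle\Gamma Sx,Sx\rangle\le\langle\Gamma x,x\rangle.$$
Functional calculus on $[0,2]$ gives $\|Sx-Wx\|\lesssim\|Gx\|$ and $\|\Gamma x\|\lesssim\|Gx\|$. Expanding $Sx=Wx+(Sx-Wx)$, we obtain
$$\langle\Gamma Wx,Wx\rangle\le\langle\Gamma x,x\rangle+C\|Gx\|\big(\|Gx\|+\|GWx\|\big)\qquad(x\in H).\tag{4}$$
Functional calculus also gives $sG-CG^2\le\Gamma\le sG$. So (4) implies that, for some constant $C_0>0$,
$$Z:=D+C_0(G^2+W^*G^2W)\ge0 .$$

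*Step 2: estimates on $M^\perp$.* For $y\perp M$, telescoping gives
$$\sum_{j=0}^{n-1}\langle(G+\delta)W^jy,W^jy\rangle=\|y\|^2-\|W^ny\|^2+\delta\sum_{j=0}^{n-1}\|W^jy\|^2\lesssim\delta\|y\|^2 .$$
Since $0\le G+\delta\le2$, it follows that
$$|\langle GW^jy,W^jy\rangle|+\|GW^jy\|^2\lesssim\delta\|y\|^2\qquad(0\le j\le n-1).$$
By the definition of $Z$, we therefore have
$$\|GW^jF\|^2\lesssim\delta\quad(0\le j\le n-1),\qquad\|Z^{1/2}W^iF\|^2\lesssim\delta\quad(0\le i\le n-2).\tag{5}$$

*Step 3: a bound for $b$.* Let $x\in M$ and $0\le i\le n-2$. Then
$$FW^{*i}Dx=(Z^{1/2}W^iF)^*Z^{1/2}x-C_0(GW^iF)^*Gx-C_0(GW^{i+1}F)^*GWx .$$
By (3), $\langle Zx,x\rangle\lesssim e(x)+e(Wx)$. Hence (3) and (5) give
$$\|FW^{*i}Dx\|^2\lesssim\delta\big(e(x)+e(Wx)\big).$$
Now use the telescoping identity
$$nG=I-W^{*n}W^n+\sum_{i=0}^{n-2}(n-1-i)\,W^{*i}DW^i .$$
By hypothesis, $F(I-W^{*n}W^n)x=0$. Applying the preceding estimate to the vectors $W^ix\in M$, we get
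$$b(x)\lesssim\delta\sum_{i=0}^{n-1}e(W^ix)\qquad(x\in M).\tag{6}$$

*Step 4: a one-step bound for $e$.* Put $B=QAQ$, so that $0\le B\le I$. Fix $x\in M$ and let $\eta=b(x)+\delta q(x)$.

Since $(I-B)x=QGx$, (3) gives $\|(I-B^j)x\|^2\le j^2q(x)$. Moreover $\|FAx\|^2=b(x)$, and $\|FAQ\|^2=\|FGQ\|^2\lesssim\delta$ by (5). Therefore
$$\|FAB^jx\|^2\lesssim\eta\qquad(0\le j\le s).$$
We also have
$$A^kx-B^kx=\sum_{j=0}^{k-1}A^{k-1-j}FAB^jx .$$
As $FB^kx=0$, this identity gives $\|FA^kx\|^2\lesssim\eta$ for $0\le k\le s$. Using it again with $k=s$,
$$|\langle(A^s-B^s)x,x\rangle|=\Big|\sum_{j=0}^{s-1}\langle FAB^jx,FA^{s-1-j}x\rangle\Big|\lesssim\eta .$$
Since $B^s\le B$, it follows that $\langle\Gamma x,x\rangle\ge q(x)-C(b(x)+\delta q(x))$. For small $\delta$ this yields
$$e(x)\le2\langle\Gamma x,x\rangle+C'b(x)\qquad(x\in M).$$
Apply this to $Wx$, and use (4), (3) and $\Gamma\le sG$. The result is
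$$e(Wx)\lesssim e(x)+\sqrt{e(x)e(Wx)}+b(Wx).$$
Absorbing the square root by the arithmetic–geometric mean inequality gives
$$e(Wx)\lesssim e(x)+b(Wx)\qquad(x\in M).\tag{7}$$

*Step 5: summation along the orbit.* Fix $x\in M$ and put $e_j=e(W^jx)$. This sequence is bounded because $W|_M$ is a contraction. By (6) and (7), there is a constant $C_1\ge1$ such that
$$e_{j+1}\le C_1e_j+C_1\delta\sum_{i=1}^ne_{j+i}\qquad(j\ge0).$$
Let $\kappa=1/(4C_1)$ and $\sigma=\sum_{j\ge1}\kappa^je_j<\infty$. Multiplying by $\kappa^{j+1}$ and summing over $j\ge0$ gives
$$\sigma\le\tfrac14(e_0+\sigma)+C_1\delta n\kappa^{1-n}\sigma .$$
Require $C_1\delta n\kappa^{1-n}\le\frac14$. Then $\sigma\le e_0/2$, so $e_j\lesssim e_0$ for $j<n$.

Now (6) gives $b(x)\lesssim\delta e(x)$. For small $\delta$ this implies $e(x)\le2q(x)$. Consequently
$$0\le\|x\|^2-\|W^nx\|^2=\sum_{j=0}^{n-1}q(W^jx)\lesssim q(x)=\|x\|^2-\|Wx\|^2 .$$
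Choose unit vectors $x_m\in M$ with $\|Wx_m\|\to1$. Then $\|W^nx_m\|\to1$, which proves the lemma. ∎

**Proof of Theorem B.** We may assume that $n\ge2$ and $T\ne0$. By Lemma 4, $T$ has $(\mathrm P_s)$ for some integer $s\ge2$. Take $\delta$ from Lemma 5, and choose $\theta\in(0,1)$ with $\theta^{-1}\le1+\delta$ and $\theta^n\ge1-\delta$. Thus $\theta$ depends only on $s$ and $n$.

Use the notation of Section 2, and put $a=\theta\|T\|^2$. We claim that $\|T|_{H_t}\|^2\le t$ for every $t>a$.

Suppose instead that $\lambda:=\|T|_{H_t}\|^2>t>a$. Put $W=\lambda^{-1/2}T$ and $M=H_t$. Then $M$ is invariant under $W$ and under $W^{*n}W^n=\lambda^{-n}P^n$. We have $\|W|_M\|=1$ and $\|W\|^2<\theta^{-1}$. Since $\lambda\le\|T\|^2$, we also have
$$\|W^ny\|^2\ge(t/\lambda)^n\|y\|^2\ge\theta^n\|y\|^2\qquad(y\perp M).$$
Lemma 5 gives $1=\|W^n|_M\|^2\le(t/\lambda)^n<1$. This contradiction proves the claim.

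By Proposition 3, $T$ is the orthogonal sum of a quasinormal operator and $T'=T|_{H_a}$. Letting $t\downarrow a$ in the claim gives $\|T'\|^2\le\theta\|T\|^2$. The summand $T'$ again has $(\mathrm P_s)$ and a quasinormal $n$th power, so the argument can be repeated with the same $\theta$. After $k$ steps we obtain
$$\|T(T^*T)-(T^*T)T\|\le2\theta^{3k/2}\|T\|^3 .$$
Letting $k\to\infty$ shows that $T$ is quasinormal. ∎

## 4. Consequences

An operator is *$\ast$-paranormal* if $\|T^*x\|^2\le\|T^2x\|\|x\|$ for all $x$. A tuple is *jointly hyponormal* if the operator matrix $([T_j^*,T_i])_{i,j}$ is positive. A commuting tuple is *jointly quasinormal* if every $T_i$ commutes with every $T_j^*T_j$.

**Corollary 6.**

*(a) A $k$-paranormal or $\ast$-paranormal operator with a quasinormal power is quasinormal.*

*(b) A jointly hyponormal tuple with a spherically quasinormal power is spherically quasinormal.*

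*(c) Let $T_1,\dots,T_d$ commute, and let each be hereditarily normaloid or absolute-$(p,r)$-paranormal. If $(T_1^{n_1},\dots,T_d^{n_d})$ is jointly quasinormal for some positive integers $n_i$, then so is $(T_1,\dots,T_d)$.*

*Proof.* (a) Every $k$-paranormal operator is hereditarily normaloid [8, Proposition 1]. A $\ast$-paranormal operator is $2$-paranormal, because
$$\|Tx\|^4\le\|T^*Tx\|^2\|x\|^2\le\|T^3x\|\|Tx\|\|x\|^2.$$
Apply Theorem A.

(b) Testing joint hyponormality on the vector $(T_jx)_j$ gives
$$\|\Phi(I)x\|^2\le\sum_{i,j}\langle T_iT_jx,T_jT_ix\rangle\le\|T^2x\|^2 .$$
Hence $\|Tx\|^2\le\|T^2x\|\|x\|$. Apply this to each $T_wx$ with $|w|=k$, sum, and use the Cauchy–Schwarz inequality. This gives $\|T^{k+1}x\|^2\le\|T^{k+2}x\|\|T^kx\|$. It follows that $\|Tx\|^k\le\|T^kx\|$ for unit vectors $x$. So $T$ is hereditarily normaloid, and Theorem A applies.

(c) By Theorems A and B, each $T_i$ is quasinormal. Put $P_i=T_i^*T_i$. Fix $i,j$, write $m=n_i$, and let $M$ be the spectral subspace of $P_j$ for $[0,t]$. Then
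$$M=\{x:\|T_j^kx\|^2=O(t^k)\},$$
so $M$ is invariant under $T_i$. Since $T_i^m$ commutes with $P_j^{n_j}$, the subspace $M$ reduces $T_i^m$.

Let $T_i=VP_i^{1/2}$ be the polar decomposition. The operator $V$ commutes with $P_i$ and is the orthogonal sum of an isometry and a zero operator. Thus $T_i^m=V^mP_i^{m/2}$ is also a polar decomposition, and $M$ reduces $P_i$ and $V^m$.

It follows that $M$ is invariant under $V$, which is the strong limit of $T_i(P_i+\varepsilon)^{-1/2}$ as $\varepsilon\downarrow0$. It is then also invariant under $V^*=V^{*m}V^{m-1}$. So $M$ reduces $T_i$ for every $t$, and $T_i$ commutes with $P_j$. ∎

## 5. Proof of Theorem C

If $T$ is paranormal and $x\in\mathcal D^\infty(T)$ is a unit vector, the sequence $\|T^kx\|$ is log-convex. Hence $\|Tx\|^k\le\|T^kx\|$, and (1) holds.

Now assume (1). Let $P=|T^n|^{2/n}$, and define $E$ and $H_t$ as before. Since $T^n$ is quasinormal, $H_t\subset\mathcal D(T^n)$ is invariant under $T^n$, and $T^n|_{H_t}$ is bounded and quasinormal with modulus $P^{n/2}|_{H_t}$. In particular $H_t\subset\mathcal D^\infty(T)$. By the closed graph theorem, $T:H_t\to H$ is bounded, say with norm $c_t$.

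Let $x\in H_t$ and $t'>t$, and let $\Delta\subset(t',\infty)$ be a bounded Borel set. Then
$$(t')^{nk}\|E(\Delta)Tx\|^2\le\|T^{nk}E(\Delta)Tx\|^2=\|E(\Delta)TT^{nk}x\|^2\le c_t^2t^{nk}\|x\|^2 .$$
Letting $k\to\infty$ shows that $TH_t\subset H_t$.

By (1), the bounded operator $T|_{H_t}$ is hereditarily normaloid. By Theorem A it is quasinormal, so its modulus is $P^{1/2}|_{H_t}$.

Put $K_1=H_1$ and $K_m=H_m\ominus H_{m-1}$ for $m\ge2$. Each $K_m$ is invariant under $T$, and $R_m=T|_{K_m}$ is quasinormal. So $R=\bigoplus_mR_m$ is quasinormal, with $|R|=P^{1/2}$. The space $\bigcup_tH_t$ is a core for $R$ and $T$ is closed, so $R\subset T$. Since
$$\bigcup_tH_t\subset\mathcal D(T^n)=\mathcal D(P^{n/2})\subset\mathcal D(R),$$
the closure of $T|_{\mathcal D(T^n)}$ is $R$. This proves the first assertion, and also (iii)⇒(i).

(i)⇒(ii). If $T=U|T|$ is quasinormal, then $U$ and $U^*$ commute with the spectral measure of $|T|$. Hence $\mathcal D(T)\subset\mathcal D(|T|U^*)=\mathcal D(T^*)$.

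(ii)⇒(iii). Let $y\in K_m$. Then $y\in\mathcal D(T^*)$, and $T^*y=R_m^*y$ because $T^*\subset R^*$. If $x\in\mathcal D(T)$ has components $x_m\in K_m$, it follows that $\langle Tx,y\rangle=\langle R_mx_m,y\rangle$. Thus $\sum_m\|R_mx_m\|^2=\|Tx\|^2<\infty$, and $x\in\mathcal D(R)$. Hence $T=R$. ∎

## 6. Examples

**Example 1: reducing subspaces do not suffice.** Let $\Lambda$ be multiplication by $u$ on $L^2[0,1]$, and let $\varphi(u)=\sqrt{1-u^2}$. On $\mathbb C\oplus\ell^2(\mathbb Z_+;L^2[0,1])$ define
$$T(\alpha;g_0,g_1,\dots)=(\langle g_0,\varphi\rangle;0,\Lambda g_0,\Lambda g_1,\dots).$$
For $n\ge2$ we have $T^n=0\oplus(U_+^n\otimes\Lambda^n)$, where $U_+$ is the unilateral shift. These powers are quasinormal and have norm $1$. Since
$$|\langle g,\varphi\rangle|^2\le\int_0^1(1-u^2)|g|^2\,du=\|g\|^2-\|\Lambda g\|^2,$$
$T$ is a contraction, and hence normaloid.

Put $f=(1;0,0,\dots)$. Then $\ker T=\mathbb Cf$, while $T^*f=(0;\varphi,0,\dots)\ne0$. The kernel of a quasinormal operator is reducing, so $T$ is not quasinormal.

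Finally, $T$ is irreducible. Since $\ker T=\mathbb Cf$, a reducing subspace or its orthogonal complement contains $f$. That subspace contains the vectors
$$(T^{*2}T^2)^kT^*f=(0;\Lambda^{4k}\varphi,0,\dots),$$
whose closed span is the first copy of $L^2[0,1]$. Applying powers of $T$ shows that it is the whole space. Thus every direct summand of $T$ is normaloid.

**Example 2: the numerical radius does not suffice.** On $\mathbb C\oplus\ell^2$ let
$$T(\alpha;x_0,x_1,\dots)=(x_0;0,x_0,x_1,\dots).$$
Up to a zero summand, this operator is used for another purpose in [17, Section 2]. As in Example 1, $T^n=0\oplus U_+^n$ is quasinormal for $n\ge2$, and $T$ is not quasinormal. Its numerical radius is at most $1$, because
$$|\alpha||x_0|+\sum_j|x_j||x_{j+1}|\le|\alpha|^2+\sum_j|x_j|^2 .$$
The restriction of $T$ to an invariant subspace is $0$ if the subspace lies in $\mathbb C\oplus0$, and has spectral radius $1$ otherwise. So every such restriction has numerical radius equal to its spectral radius.

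**Example 3: the classes in Theorems A and B are incomparable.** The weighted shift with weights $1,\frac12,1,1,\dots$ is a contraction satisfying $\|T^kx\|\ge\frac12\|x\|$ for all $k$. It is therefore hereditarily normaloid. Its weights are not nondecreasing, so it has no property $(\mathrm P_s)$. By Lemma 4 it is not absolute-$(p,r)$-paranormal for any $p,r$.

For the other direction, define positive matrices $X$ and $Y$ by
$$X=\begin{pmatrix}1/3&0\\0&1\end{pmatrix},\qquad Y^{-1}=\sqrt2\begin{pmatrix}2&1\\1&2\end{pmatrix}.$$
Let $T$ be the shift on $\ell^2(\mathbb Z_+;\mathbb C^2)$ with weights $Y^{1/2},X^{1/2},X^{1/2},\dots$. Then $S=U|T|^2$ has weights $Y,X,X,\dots$.

For $u\in\mathbb C^2$ put $w=(3u_1+3u_2,\,u_2-u_1)$. Direct calculation gives $\|w\|=\|Y^{-1}u\|$ and $\operatorname{Re}\langle Xu,w\rangle=\|u\|^2$. Taking $u=Yz$, we get $\|Yz\|^2\le\|XYz\|\|z\|$. Also $\|Xz\|^2\le\|X^2z\|\|z\|$. Summing over coordinates and using the Cauchy–Schwarz inequality shows that $S$ is paranormal. Since $|T^*|^2=SU^*$, the operator $T$ is absolute-$(2,2)$-paranormal.

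However, consider the invariant subspace generated by $(Y^{-1/2}\xi,0,0,\dots)$, where $\xi=(1,0)$. On it, $T$ is a scalar weighted shift with squared weights $\frac1{2\sqrt2},\frac13,\frac13,\dots$. This shift is not normaloid, because $2\sqrt2<3$.

**Example 4: a closed paranormal root that is not quasinormal.** Let $\Lambda=\operatorname{diag}(1,2,3,\dots)$ on $L=\ell^2$. On $\ell^2(\mathbb Z_+;L)$ consider the quasinormal operator
$$R(x_0,x_1,\dots)=(0,\Lambda x_0,\Lambda x_1,\dots)$$
with its maximal domain. Choose $u,w\in L$ that are linearly independent modulo $\mathcal D(\Lambda)$, for instance the restrictions of the sequence $(1/k)$ to odd and to even indices. Regard $u$ and $w$ as vectors in the zeroth copy of $L$, and define
$$T(x+cu)=Rx+cw\qquad(x\in\mathcal D(R),\ c\in\mathbb C).$$
The graph of $T$ is a one-dimensional extension of the graph of $R$, so $T$ is closed.

Suppose that $x+cu\in\mathcal D(T^2)$, so that $Rx+cw=x'+c'u$ with $x'\in\mathcal D(R)$. The zeroth coordinate gives $cw-c'u\in\mathcal D(\Lambda)$, whence $c=c'=0$. Thus $T^2=R^2$, and consequently $T^n=R^n$ for every $n\ge2$.

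All these powers are quasinormal. The operator $T$ is paranormal, because $R$ is paranormal and $\mathcal D(T^2)=\mathcal D(R^2)$. But the closure of $T|_{\mathcal D(T^2)}$ is $R\ne T$. By Theorem C, $T$ is not quasinormal.
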